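\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\D}{\mathrm{d}}
\newcommand{\ep}{\epsilon}
\newcommand{\om}{\omega}
\newcommand{\bA}{\bar A}
\newcommand{\Vr}{V_{\rm res}}
\newcommand{\Lie}{\mathcal{L}}

\begin{document}

\title{Canonical structure of renormalization group equations\\
for oscillators with arbitrary frequencies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study when the renormalization group equation (RGE) of a harmonic
oscillator perturbed by an analytic potential is Hamiltonian. For two
oscillators of equal frequency and an even potential, Yamaguchi and Nambu
found that this happens up to second order exactly when a rotation separates
the system. We allow any number of oscillators and arbitrary frequencies,
resonant or not, and classify all analytic potentials whose RGE is
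Hamiltonian up to second order. The list contains non-separable potentials
as soon as two frequencies differ. We then consider potentials all of whose
terms survive averaging; for equal frequencies these are the even
potentials. For them the RGE is Hamiltonian up to third order if and only if
a rotation separates the system, and it is then Hamiltonian and integrable
at all orders.
\end{abstract}

\section{Introduction}

The long-time motion of weakly coupled oscillators cannot be read from a
naive perturbation series, because resonances produce terms that grow with
time. The renormalization group method \cite{cgo,kunihiro} absorbs these
terms into the constants of integration. The constants then obey a slow
equation, the renormalization group equation (RGE). It is known that the RGE
is a normal form of the original equation \cite{deville,chiba} and that it
removes the secular terms at every order \cite{kuniba,km}. Unlike canonical
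perturbation theory \cite{hori,deprit}, however, the method does not use
canonical transformations. One must therefore ask whether the amplitudes
still obey Hamilton's equations.

Yamaguchi and Nambu connected this question with separability. They treated
two oscillators of equal frequency, first with homogeneous cubic and quartic
potentials \cite{yn1} and then with even analytic potentials \cite{yn2}. The
theorem of \cite{yn2} says that the RGE is Hamiltonian up to second order if
and only if the potential separates after a rotation. They proposed more
degrees of freedom and more general unperturbed systems as further problems.
Uwano \cite{uwano1,uwano2} obtained related characterizations of
separability from the Birkhoff--Gustavson normal form, again for two equal
frequencies. We know of no such result for unequal frequencies.

Here we remove the restrictions on the frequencies and on the number of
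oscillators. The criterion of \cite{yn2} does not carry over as it stands,
since there are explicit non-separable potentials whose RGE is Hamiltonian
up to second order. We find all of them, and we show that the criterion is
restored at third order.

Section \ref{sec:method} describes the method and gives an example. Section
\ref{sec:main} states the two main theorems. Their necessity parts are proved
in sections \ref{sec:AB} and \ref{sec:CD}. Section \ref{sec:converse}
contains the converses and the integrals, and section \ref{sec:summary}
discusses the results.

\section{Renormalization group method}
\label{sec:method}

Let $\om_1,\dots,\om_n$ be positive, let $V$ be real analytic at the origin,
and consider
\begin{equation}\label{H}
 H=H_0+\ep V,\qquad H_0=\frac12\sum_{j=1}^n(p_j^2+\om_j^2q_j^2).
\end{equation}
We regard $V$ as a function of $x_j=\om_jq_j$ and write
$\partial_jV=\partial V/\partial x_j$. The equations of motion are
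$\om_j^{-2}\ddot x_j+x_j=-\ep\,\partial_jV$. The unperturbed solution
$q_j=B_j\cos\om_jt+C_j\sin\om_jt$ becomes
\[
 x_j=A_je^{i\om_jt}+\bA_je^{-i\om_jt},\qquad A_j=\tfrac12\om_j(B_j-iC_j).
\]
On these solutions the form $\sum\D q_j\wedge\D p_j$ equals
\begin{equation}
 \sigma=\sum_j\om_j\,\D B_j\wedge\D C_j
       =-2i\sum_j\om_j^{-1}\D A_j\wedge\D\bA_j .
\end{equation}
We put $\rho_j=|A_j|^2$ and $R=\sum_j\rho_j$, so that $H_0=2R$.

Functions of the amplitudes are formal power series in $A,\bA$. We write
$G_j=\partial G/\partial A_j$ and $G_{\bar j}=\partial G/\partial\bA_j$.
The Hamiltonian vector field $Z$ of a real series $K$ is defined by
$\iota_Z\sigma=\D K$, that is, $ZA_j=\frac i2\om_jK_{\bar j}$. The field of
$H_0$ is denoted by $X_0$. The monomial $A^a\bA^b$ has \emph{frequency}
$\om\cdot(a-b)$, and $[G]_\nu$ is the part of $G$ of frequency $\nu$. Thus
$X_0[G]_\nu=i\nu[G]_\nu$. In the degree and frequency of a differential
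form, $\D A_j$ counts as $A_j$ and $\D\bA_j$ as $\bA_j$.

As in \cite{yn2}, no homogeneous solutions are added to the naive series at
positive orders. This means that the coefficient of $e^{i\om_jt}$ in $x_j$
equals $A_j$ at the initial time $t_0$. The RGE results from letting $A$
depend on $t_0$ and requiring $\D x/\D t_0=0$ at $t_0=t$.

We use an equivalent description that is convenient at higher orders
(compare \cite{kuniba,km}). We seek real series
$Q^j=A_j+\bA_j+\ep\eta^j+\cdots$ with $[Q^j]_{\om_j}=A_j$, and a real vector
field $X=\ep X_1+\ep^2X_2+\cdots$ commuting with $X_0$, such that
\begin{equation}\label{inv}
 \om_j^{-2}(X_0+X)^2Q^j+Q^j=-\ep\,\partial_jV(Q).
\end{equation}
The frequency components of this equation are
\begin{align}
 2i\om_jXA_j+X^2A_j&=-\ep\om_j^2[\partial_jV(Q)]_{\om_j},\label{res}\\
 \bigl((i\nu+X)^2+\om_j^2\bigr)[Q^j]_\nu
 &=-\ep\om_j^2[\partial_jV(Q)]_\nu\qquad(\nu\ne\pm\om_j).\label{nonres}
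\end{align}
They determine $X$ and $Q$ uniquely, order by order in $\ep$. The series
$x_j=\sum_\nu e^{i\nu t}e^{(t-t_0)X}[Q^j]_\nu$ solves the equations of motion
and has the required normalization, so it is the naive series. The condition
$\D x/\D t_0=0$ then gives the RGE
\begin{equation}
 \dot A_j=XA_j .
\end{equation}
We call the RGE \emph{Hamiltonian up to order $N$} if $X_1,\dots,X_N$ are
Hamiltonian vector fields for $\sigma$. Equivalently,
$\Lie_{X_k}\sigma=0$ for $1\le k\le N$. When $n=2$ and $\om_1=\om_2=1$, this
is the notion used in \cite{yn2}.

For an example take $\om_1\ne\om_2$ and $V=ax_1^4+bx_1^2x_2^2+cx_2^4$. The
time average of $V$ is $U=6a\rho_1^2+4b\rho_1\rho_2+6c\rho_2^2$. With
$u_j=\partial U/\partial\rho_j$, the formulas of section \ref{sec:second}
give
\[
 \dot A_j=\frac{i\om_j}2\Bigl\{\ep u_jA_j
 +\ep^2\Bigl(S_{\bar j}-\frac14u_j^2A_j\Bigr)\Bigr\}+O(\ep^3)
\]
for a real polynomial $S$. The second order is Hamiltonian when
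$u_1^2\D\rho_1+u_2^2\D\rho_2$ is closed, that is, when $b(u_1-u_2)=0$.
Besides the separable case $b=0$, this allows $b=3a=3c$.

\section{Main theorems}
\label{sec:main}

By a \emph{rotation} we mean an orthogonal change of the coordinates that
preserves $H_0$, so that it mixes only coordinates of equal frequency.
Rotations preserve $\sigma$ and, by uniqueness, commute with the construction
of the RGE.

A monomial $x^c$ is \emph{resonant} if $c=a+b$ for some
$a,b\in\mathbb Z_{\ge0}^n$ with $\om\cdot(a-b)=0$. Let $\Vr$ be the sum of the
resonant terms of the Taylor series of $V$. Resonance depends only on the
total degree in each group of equal frequencies, so taking $\Vr$ commutes with
rotations.

For a set $\gamma$ of indices and $m\ge1$ define
\begin{equation}\label{Phi}
 \Phi_{\gamma,m}(x)=m!\sum_{\substack{r\in\mathbb Z_{\ge0}^\gamma\\|r|=m}}\
 \prod_{j\in\gamma}\frac{r_j!}{(2r_j)!}\,x_j^{2r_j},
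 \qquad R_\gamma=\sum_{j\in\gamma}\rho_j .
\end{equation}
Let $N_\gamma$ be the least value of $\sum|k_j|$ over nonzero
$k\in\mathbb Z^\gamma$ with $\sum_{j\in\gamma}k_j\om_j=0$. If there is no such
$k$, put $N_\gamma=\infty$.

\begin{theorem}\label{th1}
For any $n$, any positive frequencies and any analytic $V$, the following
are equivalent.
\begin{enumerate}
\item[(A)] The RGE of (\ref{H}) is Hamiltonian up to second order.
\item[(B)] After a rotation, there are a partition of $\{1,\dots,n\}$ into
blocks $\gamma$ and real constants $c_{\gamma,m}$ such that
\[
 \Vr=V(0)+\sum_\gamma\ \sum_{1\le m<N_\gamma}c_{\gamma,m}\Phi_{\gamma,m}.
\]
\end{enumerate}
In this case $H_0$ is an integral of the RGE truncated at second order.
\end{theorem}

\begin{theorem}\label{th2}
For any $n$, any positive frequencies and any analytic $V$ with $V=\Vr$, the
following are equivalent.
\begin{enumerate}
\item[(C)] The RGE of (\ref{H}) is Hamiltonian up to third order.
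\item[(D)] After a rotation, $V$ is a sum of functions of one coordinate each.
\item[(E)] The RGE of (\ref{H}) is Hamiltonian up to every order.
\end{enumerate}
In this case the RGE is integrable at every order. Its integrals are
$\rho_1,\dots,\rho_n$, taken in the separating coordinates.
\end{theorem}

\noindent
Remark 1: If all frequencies are equal, $\Vr$ is the even part of $V$, and
$N_\gamma=2$ for every block with more than one element. Such a block
contributes only a multiple of
$\Phi_{\gamma,1}=\frac12\sum_{j\in\gamma}x_j^2$. Hence (B) says that the even
part is separable. For $n=2$ and even $V$ this is the theorem of \cite{yn2}.
Our proof does not use that theorem.

\medskip\noindent
Remark 2: For all frequencies, the hypothesis $V=\Vr$ holds if $V$ is even in
each group of coordinates of equal frequency. It also admits resonant terms
that are not even, such as $x_1^2x_2$ when $\om_2=2\om_1$.

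\medskip\noindent
Remark 3: The order three in (C) is optimal whenever two frequencies differ.
If $\om_1\ne\om_2$, then $N_{\{1,2\}}\ge3$, and
\[
 V=6\Phi_{\{1,2\},2}=x_1^4+3x_1^2x_2^2+x_2^4
\]
satisfies (B) but not (D). For $\om=(1,2)$ this is
$q_1^4+12q_1^2q_2^2+16q_2^4$, a potential known to separate in parabolic
coordinates \cite{hietarinta}.

\medskip\noindent
Remark 4: The hypothesis $V=\Vr$ cannot be dropped from theorem \ref{th2}.
By lemma \ref{third} below, every $V$ with $\Vr=0$ satisfies (C). The
potential $x_1x_2$ with $\om_1\ne\om_2$ even satisfies (E) without satisfying
(D); see section \ref{sec:converse}.

\section{Proof of (A) $\Longrightarrow$ (B)}
\label{sec:AB}

We first express (A) as the closedness of a one-form that is quadratic in the
averaged potential. We then solve this condition by splitting off one block
at a time.

\subsection{The RGE up to second order}
\label{sec:second}

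Put
\[
 U=[V(A+\bA)]_0,\qquad f^j=\partial_jV(A+\bA).
\]
The contribution of a monomial $x^c$ to $U$ is
\begin{equation}\label{avg}
 \sum_{a+b=c,\ \om\cdot(a-b)=0}\ \prod_j\binom{c_j}{a_j}A^a\bA^b .
\end{equation}
It is nonzero exactly when $x^c$ is resonant, and different $c$ give different
monomials. Thus $U$ and $\Vr$ determine each other.

At first order, (\ref{res}) and (\ref{nonres}) give
\begin{equation}\label{first}
 X_1A_j=\frac{i\om_j}2U_{\bar j},\qquad
 [\eta^j]_\nu=\frac{[f^j]_\nu}{(\nu/\om_j)^2-1}\quad(\nu\ne\pm\om_j).
\end{equation}
So $X_1$ is always Hamiltonian. Define
\begin{equation}\label{S}
 S=\frac12\sum_l\sum_{\nu\ne\pm\om_l}
 \frac{[f^l]_\nu[f^l]_{-\nu}}{(\nu/\om_l)^2-1}.
\end{equation}
Since $\partial_j\partial_lV(A+\bA)=\partial f^l/\partial\bA_j$, we have
$[\sum_l\partial_j\partial_lV\,\eta^l]_{\om_j}=S_{\bar j}$. The second order
of (\ref{res}) is therefore
\begin{equation}\label{X2}
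 X_2A_j=\frac{i\om_j}2S_{\bar j}+\frac i{2\om_j}X_1^2A_j .
\end{equation}

\subsection{Condition for a Hamiltonian second order}

For a real series $G$ and a set $J$ of indices, introduce
\[
 v=i\sum_{k\in J}\om_k\Bigl(G_{\bar k}\frac\partial{\partial A_k}
 -G_k\frac\partial{\partial\bA_k}\Bigr),\qquad
 \D^cg=\sum_{j=1}^n\frac{g_j\D A_j-g_{\bar j}\D\bA_j}{\om_j},
\]
and the real one-form
\begin{equation}\label{alpha}
 \alpha_J[G]=\sum_{j=1}^n\frac{v(G_{\bar j})\D\bA_j-v(G_j)\D A_j}{i\om_j}
 =\sum_{k\in J}\om_k\bigl(G_k\,\D^cG_{\bar k}-G_{\bar k}\,\D^cG_k\bigr).
\end{equation}
We omit $J$ when it contains all indices. In that case $G=U$ gives $v=2X_1$,
and (\ref{X2}) reads
\begin{equation}\label{crit}
 \iota_{X_2}\sigma=\D S-\tfrac14\alpha[U].
\end{equation}
\emph{Thus (A) holds if and only if $\alpha[U]$ is closed.} For two equal
frequencies, the conditions $\Delta_l=0$ of \cite{yn2} express this
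closedness. It says that the acceleration of the flow $X_1$ is a gradient, so
that $X_1$ is a steady flow of an ideal fluid in a flat metric. Such flows in
even dimensions are studied in \cite{gk}, but we need none of those results.

The following facts are immediate from (\ref{alpha}).
\begin{enumerate}
\item[(i)] $\alpha_J$ is invariant under unitary changes of variables in $J$
of equal frequency.
\item[(ii)] If $G$ is a sum of series in disjoint sets of variables, then
$\alpha[G]$ is the sum of their forms. It is closed if and only if each of
these forms is closed.
\item[(iii)] $\alpha[F(R_\gamma)]=F'(R_\gamma)^2\D R_\gamma$, which is closed.
\end{enumerate}
We also use repeatedly that $\D$ preserves the degree in each variable. Hence
every homogeneous component of a closed form is closed.

\subsection{Two lemmas}

The first lemma will give a normal mode along which $U$ does not vanish.

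\begin{lemma}\label{zero}
Divide the indices into two sets $I$ and $J$. Let $G\ne0$ be a real polynomial
of frequency zero. Suppose that $G$ is homogeneous of degree $c_j$ in
$(A_j,\bA_j)$ for each $j\in I$, with $\sum_{j\in I}c_j>0$. Suppose also that it is
homogeneous of degree $p\ge2$ in the variables of $J$. Then $\alpha_J[G]$ is
not closed.
\end{lemma}

\begin{proof}
Take a counterexample with $|J|$ minimal. The set $J$ is not empty, because
$p\ge2$. Write $y=(A_k)_{k\in J}$ and $v^k=vA_k$. We have
$\alpha_J[G]=\D P$, where $P$ is a real polynomial of frequency zero, of
degree $2c_j$ in $(A_j,\bA_j)$ for $j\in I$, and of degree $2p-2$ in $y$.
By (\ref{alpha}),
\begin{equation}\label{newton}
 v(G_{\bar j})=i\om_jP_{\bar j}\quad\text{for all }j,\qquad
 v(v^k)=-\om_k^2P_{\bar k}\quad(k\in J).
\end{equation}
For $j\in I$ the variable $A_j$ is constant along $v$. Hence
\[
 v(\bA_jG_{\bar j}\pm A_jG_j)=i\om_j(\bA_jP_{\bar j}\mp A_jP_j).
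\]
With the upper sign, the left side is $c_jv(G)=0$. So $P$ does not depend on
the phase of $A_j$, and $P=\tilde P(y)\prod_{j\in I}\rho_j^{c_j}$. The
polynomial $\tilde P$ has frequency zero. With the lower sign, the right side
is $2i\om_jc_jP$. Since $G$ has frequency zero,
\[
 v(R_J)=i\sum_{k\in J}\om_k(\bA_kG_{\bar k}-A_kG_k)
 =-i\sum_{j\in I}\om_j(\bA_jG_{\bar j}-A_jG_j).
\]
It follows that
\begin{equation}\label{convex}
 v^2(R_J)=\kappa P,\qquad \kappa=2\sum_{j\in I}\om_j^2c_j>0 .
\end{equation}
Computing $v^2(R_J)$ from the second equation of (\ref{newton}) instead, we get
\[
 \kappa P+\sum_{k\in J}\om_k^2(A_kP_k+\bA_kP_{\bar k})=2\sum_{k\in J}|v^k|^2 .
\]
Fix nonzero values of $A_j$ for $j\in I$, and put
$y(s)=(e^{-\om_k^2s}A_k)_{k\in J}$. Integration gives
\begin{equation}\label{positive}
 P(y)=2\int_0^\infty e^{-\kappa s}\sum_{k\in J}|v^k(y(s))|^2\,\D s\ \ge0 .
\end{equation}

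Suppose first that $\tilde P(y)>0$ for all $y\ne0$. By (\ref{newton}), the
quantity $\sum_{k\in J}\om_k^{-2}|v^k|^2+P$ is conserved by $v$. So all orbits
are bounded and exist for all time. By (\ref{convex}), $R_J$ is a bounded and
strictly convex function of time on any nonzero orbit. This is impossible.

Hence $\tilde P(y)=0$ for some $y\ne0$. By (\ref{positive}), $v$ and then
$\tilde P$ vanish at $y(s)$ for all $s\ge0$. Rescale $y(s)$ and let
$s\to\infty$. This gives a zero $y^0\ne0$ of $\tilde P$ whose nonzero
components all have the same frequency. As $\tilde P$ is homogeneous and has
frequency zero, it vanishes on the line $\mathbb Cy^0$. By (\ref{positive}),
so does $v$. By (i) we may take this line to be the axis of some $l\in J$.

On this axis, and for all values of the variables in $I$, the derivatives
$G_k,G_{\bar k}$ with $k\in J$ vanish. So does $G$, by homogeneity. Let $G'$ be
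the part of $G$ of lowest degree $p'$ in the variables of
$J'=J\setminus\{l\}$. Then $p'\ge2$, and $G'$ is homogeneous of degree $p-p'$
in $(A_l,\bA_l)$. The term $k=l$ of (\ref{alpha}) has degree at least $2p'$ in
$J'$. So the component of $\alpha_J[G]$ of degree $2p'-2$ in $J'$ is
$\alpha_{J'}[G']$, and it is closed. This contradicts the minimality of $|J|$.
\end{proof}

The second lemma concerns the bilinear part of $\alpha$,
\begin{equation}\label{bil}
 \mathcal B(u,W)=\sum_k\om_k\bigl(u_k\D^cW_{\bar k}+W_k\D^cu_{\bar k}
 -u_{\bar k}\D^cW_k-W_{\bar k}\D^cu_k\bigr).
\end{equation}
Given $m\ge1$ and real numbers $\lambda_k$, let $L(W)$ be the form obtained
from (\ref{bil}) by replacing $u_{\bar k}$ with $\lambda_k\rho_1^{m-1}A_k$ and
$u_k$ with its conjugate.

\begin{lemma}\label{linear}
Suppose that $L(W)$ is closed. Let $A^a\bA^b$ be a nonconstant monomial of
$W$, and put $\delta=\sum_k\lambda_k\om_k(a_k-b_k)$. Then there is a real
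number $h$ such that
\begin{equation}\label{ab}
 a_j\Bigl(2\lambda_j-\frac\delta{\om_j}-h\Bigr)=0,\qquad
 b_j\Bigl(2\lambda_j+\frac\delta{\om_j}-h\Bigr)=0
\end{equation}
for $j\ne1$, and also for $j=1$ if $m=1$. If $\lambda_1=1$, then with
$e=\delta/\om_1$,
\begin{equation}\label{ab1}
 a_1(h+e-2)=(m-1)(e-h),\qquad b_1(2+e-h)=(m-1)(e+h).
\end{equation}
\end{lemma}

\begin{proof}
Put $\mu=A^a\bA^b$ and $\xi_j=\D A_j/A_j$. Appendix \ref{app:lin} shows that
\begin{multline}\label{Lmu}
 L(\mu)=\rho_1^{m-1}\mu\,\Bigl\{\sum_j\Bigl[
 \Bigl(2\lambda_j-\frac\delta{\om_j}\Bigr)a_j\xi_j
 +\Bigl(2\lambda_j+\frac\delta{\om_j}\Bigr)b_j\bar\xi_j\Bigr]\\
 +(m-1)\frac\delta{\om_1}(\xi_1-\bar\xi_1)\Bigr\}.
\end{multline}
Different monomials give forms of different degrees in the $2n$ variables, so
each $L(\mu)$ is closed. This means that the form in braces equals
$h\,\D\log(\rho_1^{m-1}\mu)$ for some constant $h$. Now compare coefficients.
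\end{proof}

\subsection{Splitting of the averaged potential}

\begin{theorem}\label{split}
If $\alpha[U]$ is closed, then after a rotation
$U=\sum_\gamma F_\gamma(R_\gamma)$ for some partition of the indices and some
real power series $F_\gamma$.
\end{theorem}

\begin{proof}
We use induction on $n$. The case $n=1$ is trivial, since $U$ is then a series
in $\rho_1$. We may assume $V=\Vr$ and $V(0)=0$. The restriction of $U$ to a
coordinate subspace is the average of the corresponding restriction of $V$.
So by (ii), the induction hypothesis applies as soon as $U$ is a sum of series
in disjoint proper subsets of the variables. We write $U^{(d)}$ for the part of
degree $d$.

\medskip\noindent
\emph{Step 1: the quadratic part.} There are no linear terms, and resonant
quadratic terms couple only equal frequencies. After a rotation,
$U^{(2)}=\sum_j\lambda_j\rho_j$. Group the indices by the value of
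$\lambda_j$, and let $W$ be the sum of the terms of $U$ that involve more than
one group.

Suppose that $W\ne0$, and let $d\ge3$ be its lowest degree. The terms of
$\alpha[U]$ of degree $d$ that involve more than one group form $L(W^{(d)})$,
with $m=1$. This form is therefore closed. For a monomial of $W^{(d)}$,
multiply both equations (\ref{ab}) by $\om_j$, subtract, and sum over $j$.
Since $\om\cdot(a-b)=0$, the result is $(2-d)\delta=0$. So $\delta=0$, and
$2\lambda_j=h$ for every variable in the monomial. This is a contradiction.
Thus $W=0$, and we are done if there is more than one group.

Otherwise $U^{(2)}=\lambda R$. Formula (\ref{Lmu}) with $m=1$ and all
$\lambda_k=1$ gives $\mathcal B(R,U)=2\,\D U$. Hence $\alpha[U-\lambda R]$ is
closed. The series $U-\lambda R$ is the average of
$V-\frac\lambda2\sum x_j^2$, and adding $\lambda R$ preserves the asserted
form. We may thus assume that $U\ne0$ and that its lowest degree $d$ is at
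least three. Then $\alpha[U^{(d)}]$ is closed.

\medskip\noindent
\emph{Step 2: a normal mode.} Let $\om_*$ be the highest frequency among the
variables on which $U^{(d)}$ depends. Let $E$ be the set of indices of
frequency $\om_*$. No monomial of $U^{(d)}$ has exactly one factor outside
$E$, because a lower frequency is not an integer multiple of $\om_*$.

Suppose that every monomial had at least two factors outside $E$. Choose
$j\in E$ on which $U^{(d)}$ depends. Put $I=\{j\}$ and let $J$ be its
complement. Let $G$ be the part of $U^{(d)}$ of lowest degree $p$ in $J$.
Then $2\le p<d$. The form $\alpha_J[G]$ is the component of $\alpha[U^{(d)}]$
of degree $2p-2$ in $J$, so it is closed. This contradicts lemma \ref{zero}.

Hence $V^{(d)}$ is nonzero on the span of the coordinates in $E$, and $d=2m$
with $m\ge2$. Rotate and relabel so that the maximum of $|V^{(d)}|$ on the unit
sphere of this span is attained on the $x_1$ axis. Multiply $V$ by a nonzero
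constant so that $x_1^{2m}$ has coefficient $\binom{2m}m^{-1}$.

Call the degree in the variables with $j\ne1$ the \emph{transverse degree}.
We write $O_p$ for terms of transverse degree at least $p$. There is no term
$x_1^{2m-1}x_j$ with $j\ne1$ in $V^{(d)}$. For $j\in E$ this follows from the
choice of the axis, and for lower frequencies the term is not resonant. A term
$x_1^{2m-2}x_jx_l$ with $\om_j,\om_l\le\om_1$ is resonant only if
$\om_j=\om_l$. After a further rotation fixing $x_1$, we therefore have
\[
 V^{(d)}=\binom{2m}m^{-1}x_1^{2m}
 +\frac12\binom{2m-2}{m-1}^{-1}x_1^{2m-2}\sum_{j\ne1}\ell_jx_j^2+O_3 .
\]
Here $\ell_j=0$ if $\om_j>\om_1$. For $j\in E$, the maximum property gives
\begin{equation}\label{max}
 \ell_j\le\frac{m^2}{2m-1}.
\end{equation}
Put $t_j=(m-1)/m$ for $j\in E$ and $t_j=0$ otherwise. Then
\[
 U^{(d)}=\rho_1^m+\sum_{j\ne1}\ell_j\Bigl\{\rho_1^{m-1}\rho_j
 +\frac{t_j}2\rho_1^{m-2}(A_1^2\bA_j^2+\bA_1^2A_j^2)\Bigr\}+O_3 .
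\]

Restrict $\alpha[U^{(d)}]$ to the plane of $A_1$ and $A_j$, and average it over
the two phases. It remains closed. Write $A_l=\sqrt{\rho_l}\,e^{i\theta_l}$. By
(\ref{alpha}), a Fourier mode $g(\rho)e^{ir\cdot\theta}$ of $U^{(d)}_{\bar k}$,
with $g$ real, contributes $\om_kg^2\sum_lr_l\D\rho_l/(\om_l\rho_l)$. The part
of transverse degree two is consequently
\[
 \bigl(2m(m-1)\ell_j+2t_j^2\ell_j^2\bigr)\rho_1^{2m-3}\rho_j\,\D\rho_1
 +(1-t_j^2)\ell_j^2\rho_1^{2m-2}\,\D\rho_j .
\]
It is closed exactly when $m(m-1)\ell_j=(m-1-mt_j^2)\ell_j^2$. For $j\in E$
the roots are $0$ and $m^2$, and (\ref{max}) excludes the second. For
$\om_j<\om_1$ the roots are $0$ and $m$. Put
\[
 \gamma'=\{j\ne1:\ell_j=m\},\qquad\gamma=\{1\}\cup\gamma'.
\]
We have shown that $U^{(d)}=R_\gamma^m+O_3$, and that $\om_j<\om_1$ for
$j\in\gamma'$.

\medskip\noindent
\emph{Step 3: the block $\gamma$ splits off.} Let $F(\rho_1)$ be the
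restriction of $U$ to the $A_1$ axis. Let $\tilde U$ be its restriction to the
subspace where $A_j=0$ for all $j\in\gamma$. It suffices to show that
\[
 W=U-F(R_\gamma)-\tilde U
\]
is zero. Suppose not. Let $d'\ge d$ be its lowest degree, and let $W^*$ be the
part of $W^{(d')}$ of lowest transverse degree $p$. By construction:
\begin{quote}
$(*)$ $p\ge1$, and $p\ge3$ if $d'=2m$. Every monomial of $W^*$ contains a
variable of $\gamma$.
\end{quote}
We have
\[
 \alpha[U]-\alpha[F(R_\gamma)]
 =\alpha[\tilde U]+\mathcal B(F(R_\gamma)+\tilde U,W)+\alpha[W],
\]
and the left side is closed by (iii). Consider the component of degree
$d+d'-2$ and transverse degree $p$.
\begin{itemize}
\item In $\alpha[\tilde U]$ the two degrees coincide, whereas
$p\le d'<d+d'-2$. So this form does not contribute.
\item The terms of $\mathcal B(\tilde U,W)$ of degree $d+d'-2$ have transverse
degree at least $d+p-2>p$.
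\item The form $\alpha[W]$ has terms of degree $d+d'-2$ only if $d'=d$. Their
transverse degree is then at least $2p-2>p$.
\end{itemize}
Only $\mathcal B(R_\gamma^m,W^{(d')})$ is left. Its component of transverse
degree $p$ is $mL(W^*)$, where $\lambda_k=1$ for $k\in\gamma$ and $\lambda_k=0$
otherwise. So lemma \ref{linear} applies to a monomial $A^a\bA^b$ of $W^*$.
Passing to the conjugate monomial if necessary, assume $\delta\ge0$.

Let $\delta=0$. Since $p\ge1$, (\ref{ab}) gives $h=0$ or $h=2$. The value
$h=2$ contradicts (\ref{ab1}), because $m\ge2$. If $h=0$, then (\ref{ab}) and
(\ref{ab1}) give $a_j=b_j=0$ for all $j\in\gamma$, contrary to $(*)$.

Let $\delta>0$. The monomial has frequency zero, so
$\sum_{j\notin\gamma}\om_j(b_j-a_j)=\delta$. Hence $b_l>0$ for some
$l\notin\gamma$, and (\ref{ab}) gives $h=\delta/\om_l>0$. For $j\notin\gamma$
it follows that $a_j=0$, and that $b_j>0$ only if $\om_j=\om_l$. Therefore
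$h=\sum_{j\notin\gamma}b_j$ is a positive integer.

If $h\ge2$, then $a_j=0$ for $j\in\gamma'$ by (\ref{ab}), and
$a_1<m-1<b_1$ by (\ref{ab1}). This makes $\delta$ negative, a contradiction.

If $h=1$, then $b_1=m-1$. For $j\in\gamma'$ we have $b_j=0$, and $a_j>0$ only
if $\om_j=\delta$. There are two possibilities.
\begin{itemize}
\item If $\delta\ne\om_1$, then $a_1=m-1$ by (\ref{ab1}). The definition of
$\delta$ gives $\sum_{j\in\gamma'}a_j=1$. The monomial is
$\rho_1^{m-1}A_j\bA_l$ with $j\in\gamma'$.
\item If $\delta=\om_1$, then $a_j=0$ on $\gamma'$, and so $a_1-b_1=1$. The
monomial is $\rho_1^{m-1}A_1\bA_l$.
\end{itemize}
In both cases $d'=2m$ and $p\le2$, contrary to $(*)$. Hence $W=0$.
\end{proof}

\subsection{Final step of the proof of (A) $\Longrightarrow$ (B)}
\label{sec:finalAB}

We show that $U=V(0)+\sum_\gamma\sum_{m\ge1}c_{\gamma,m}R_\gamma^m$ is
equivalent to the formula in (B).

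By (\ref{avg}), $U$ is independent of the phases if and only if every
monomial of $\Vr$ has the form $x^{2r}$, and for none of them is there an
integer vector $k\ne0$ with $|k_j|\le r_j$ for all $j$ and $\om\cdot k=0$. The
average of such a monomial is $\prod_j\binom{2r_j}{r_j}\rho_j^{r_j}$.
By the multinomial theorem, the combination whose phase average is
$R_\gamma^m$ is $\Phi_{\gamma,m}$. It contains every monomial $x^{2r}$ with $r$
supported in $\gamma$ and $|r|=m$. The condition on $k$ holds for all of these
exactly when $m<N_\gamma$.

This proves the equivalence. Together with (\ref{crit}) and theorem
\ref{split}, it proves (A) $\Rightarrow$ (B).

\section{Proof of (C) $\Longrightarrow$ (D)}
\label{sec:CD}

Let $V=\Vr$ and assume (C). Then $V$ has the form (B). By uniqueness, the RGE
is the product of the RGEs of the blocks, and each factor is Hamiltonian up to
third order. It is therefore enough to treat one block, for which $U=F(R)$. We
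must show that $F$ is linear if the block has more than one element.

\subsection{Condition for a Hamiltonian third order}

\begin{lemma}\label{third}
Let $V$ be analytic with $U=F(R)$. Then
\[
 \Lie_{X_3}\sigma=-\tfrac14F''(R)\,\D R\wedge\D\Psi,
\]
where
\begin{equation}\label{Psi}
 \Psi=\sum_j\sum_{\nu\ne\pm\om_j}\varphi(\nu/\om_j)\,\bigl|[f^j]_\nu\bigr|^2,
 \qquad\varphi(z)=\frac{3z^2-1}{(z^2-1)^2}.
\end{equation}
\end{lemma}

\begin{proof}
The pullback of the original symplectic form is
$\sum_j\om_j^{-2}\D Q^j\wedge\D\bigl((X_0+X)Q^j\bigr)$. By (\ref{inv}) it is
invariant under $X_0+X$. Since $X$ preserves frequencies, its part
$\hat\sigma$ of frequency zero satisfies $\Lie_X\hat\sigma=0$. For a real
vector field $Z$ put
$Z^\flat=\sum_j\om_j^{-2}\bigl((ZA_j)\D\bA_j+(Z\bA_j)\D A_j\bigr)$. Separating
the components $[Q^j]_{\pm\om_j}$ from the others, we obtain
\[
 \hat\sigma=\sigma-\D X^\flat+\ep^2\chi+O(\ep^3),\qquad
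 \chi=\sum_j\sum_{\nu\ne\pm\om_j}\frac{i\nu}{\om_j^2}\,
 \D[\eta^j]_{-\nu}\wedge\D[\eta^j]_\nu .
\]
The third order of $\Lie_X\hat\sigma=0$ is
\begin{equation}\label{order3}
 \Lie_{X_3}\sigma=\D\bigl(\Lie_{X_1}X_2^\flat+\Lie_{X_2}X_1^\flat\bigr)
 -\Lie_{X_1}\chi .
\end{equation}

Here $X_1=sX_0$ with $s=F'(R)/2$. So $\Lie_{X_1}\beta=\D s\wedge\iota_{X_0}\beta$
for every form $\beta$ of frequency zero. By (\ref{crit}) and (iii), $X_2$ has
a Hamiltonian $K$ that differs from $S$ by a function of $R$. Since $K$ has
frequency zero, $X_2R=0$. Put $g=X_0^\flat(X_2)=X_2^\flat(X_0)$. Using
$\D X_0^\flat=-\sigma$, we find
\[
 \Lie_{X_1}X_2^\flat=g\,\D s,\qquad \Lie_{X_2}X_1^\flat=s(\D g-\D K).
\]
The first term on the right of (\ref{order3}) is thus
$-\D s\wedge\D K=-\D s\wedge\D S$. Also
\[
 \iota_{X_0}\chi=\D\sum_j\sum_{\nu\ne\pm\om_j}(\nu/\om_j)^2
 \bigl|[\eta^j]_\nu\bigr|^2 .
\]
By (\ref{first}) and (\ref{S}), $\D S+\iota_{X_0}\chi=\frac12\D\Psi$.
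Substitution in (\ref{order3}) proves the lemma.
\end{proof}

\subsection{Final step of the proof of (C) $\Longrightarrow$ (D)}

Suppose that the block $\gamma$ has at least two elements and that $F$ is not
linear. Let $cR^m$, with $c\ne0$ and $m\ge2$, be its lowest nonlinear term.
Then $m<N_\gamma$, so the frequencies in the block are distinct. Label two of
them so that $w=\om_1/\om_2>1$.

Formal power series form an integral domain, so lemma \ref{third} gives
$\D R\wedge\D\Psi=0$. Restrict this identity to the plane of $A_1$ and $A_2$.
On that plane $f^j=0$ for $j>2$, because $V$ is even in each coordinate. After
averaging over the two phases, $\Psi$ becomes a function of $\rho_1+\rho_2$.
The quadratic part of $V$ contributes to $f^j$ only at the frequencies
$\pm\om_j$, which are omitted from (\ref{Psi}). So the part of $\Psi$ of degree
$4m-2$ comes from $c\,\Phi_{\gamma,m}$ alone. Its average must be a multiple of
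$(\rho_1+\rho_2)^{2m-1}$.

We compute two coefficients of this average. For $l\ge0$ put
\[
 a_l=\frac{\binom{2m-1}{m+l}}{\binom{2m-1}{m}},\qquad
 a_l'=\frac{\binom{2m-3}{m-1+l}}{\binom{2m-3}{m-1}},\qquad
 b_l=\frac{\binom{2m-2}{m-1+l}}{\binom{2m-2}{m-1}} .
\]
They vanish for $l\ge m$, and all sums below run over $1\le l\le m-1$. On the
plane,
\[
 \Phi_{\gamma,m}=\binom{2m}m^{-1}x_1^{2m}
 +\frac m2\binom{2m-2}{m-1}^{-1}x_1^{2m-2}x_2^2+O(x_2^4).
\]
The coefficient of $e^{\pm i(2l+1)\theta_1}$ in
$\partial_1\Phi_{\gamma,m}(A+\bA)$ is
\[
 m\rho_1^{m-1/2}\bigl(a_l+(m-1)a_l'\rho_2/\rho_1\bigr)+O(\rho_2^2).
\]
The coefficient of $e^{\pm i(2l\theta_1\pm\theta_2)}$ in
$\partial_2\Phi_{\gamma,m}(A+\bA)$, with independent signs, is
\[
 m\rho_1^{m-1}\rho_2^{1/2}b_l+O(\rho_2^{3/2}).
\]
All other modes are $O(\rho_2)$ and contribute $O(\rho_2^2)$. The modes with
$l=0$ are omitted from (\ref{Psi}). None with $1\le l\le m-1$ is omitted,
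because $l\om_1=\om_2$ would give $N_\gamma\le m$. For the same reason,
$l\om_2\ne\om_1$. Put
\begin{equation}\label{psi}
 \psi(z)=\varphi(1+2z)+\varphi(1-2z)=\frac{(3z^2-1)(2z^2-1)}{4z^2(z^2-1)^2}.
\end{equation}
The average, divided by $2c^2m^2\rho_1^{2m-1}$, is
\[
 \sum_l\varphi(2l+1)a_l^2
 +\frac{\rho_2}{\rho_1}\sum_l\bigl\{2(m-1)\varphi(2l+1)a_la_l'
 +b_l^2\psi(lw)\bigr\}+O(\rho_2^2).
\]
The coefficient of $\rho_2/\rho_1$ must be $2m-1$ times the first sum. Since
\[
 a_l'=a_l\Bigl(1-\frac{l(l+1)}{m(m-1)}\Bigr),
\]
this says that $G_m(w)=C_m$, where
\begin{equation}\label{GC}
 G_m(w)=\sum_lb_l^2\psi(lw),\qquad
 C_m=\sum_l\varphi(2l+1)a_l^2\Bigl(1+\frac{2l(l+1)}m\Bigr).
\end{equation}
Exchanging the two oscillators gives $G_m(1/w)=C_m$ as well. These two
equations contradict the following lemma, which is proved in appendix
\ref{app:ineq}.

\begin{lemma}\label{ineq}
Let $m\ge2$ and $w>1$, with $w\ne l$ for $1\le l\le m-1$. Then $G_m(w)$ and
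$G_m(1/w)$ are not both equal to $C_m$.
\end{lemma}

Thus every block with more than one element carries only a multiple of
$\Phi_{\gamma,1}=\frac12\sum_{j\in\gamma}x_j^2$. This proves (D).

\section{Converse statements and integrals of the RGE}
\label{sec:converse}

Assume (B). By section \ref{sec:finalAB}, $U=\sum_\gamma F_\gamma(R_\gamma)$.
Then $\alpha[U]$ is closed by (ii) and (iii), and (A) follows from
(\ref{crit}). The Hamiltonian of the truncated RGE is
\[
 \ep U+\ep^2\Bigl(S-\frac14\sum_\gamma\int_0^{R_\gamma}F_\gamma'(r)^2\,\D r\Bigr).
\]
It has frequency zero, so $H_0$ is an integral. This completes the proof of
theorem \ref{th1}.

Assume (D). The RGE is then a product of equations with one degree of freedom.
For any real $V$, induction in (\ref{res}) and (\ref{nonres}) shows that $Q^j$
has real coefficients and that $XA_j$ has purely imaginary coefficients. In one
degree of freedom, a series of frequency $\om_j$ is $A_j$ times a series in
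$\rho_j$. Hence
\[
 \dot A_j=\frac{i\om_j}2\,g_j(\rho_j;\ep)A_j
\]
with real series $g_j$. This equation has the Hamiltonian
$\sum_j\int_0^{\rho_j}g_j(r;\ep)\,\D r$ and the commuting integrals
$\rho_1,\dots,\rho_n$. So (D) implies (E), and (E) trivially implies (C). This
completes the proof of theorem \ref{th2}.

The example in remark 4 is treated in the same way. For $n=2$, $V=x_1x_2$ and
$\om_1\ne\om_2$, the series $XA_j$ is linear and has frequency $\om_j$. It is
therefore an imaginary multiple of $A_j$, and (E) holds.

\section{Summary and discussion}
\label{sec:summary}

We have decided, for all frequencies and all analytic potentials, when the RGE
is Hamiltonian up to second order. The averaged potential must be a sum of
functions of the harmonic energies of disjoint groups of oscillators. In
particular, no phase-dependent resonant coupling is allowed, except for those
that a rotation removes. Nonlinear coupling within a group is possible only
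between different frequencies, which is why it does not occur in \cite{yn2}.
For potentials consisting of resonant terms, the third order excludes this
coupling at every frequency ratio. Three orders then decide both the
separability of the system and the canonical structure of the whole series.

The results concern formal series, and we make no claim about their
convergence. They also concern the amplitudes of \cite{yn2}, namely the
coefficients of the fundamental harmonics of the positions. Other choices of
the homogeneous solutions change the RGE by a transformation of the amplitudes
\cite{chiba}, and this transformation need not be canonical. Indeed, the proof
of lemma \ref{third} shows that the RGE always preserves the deformed form
$\hat\sigma$. Our theorems say when it preserves $\sigma$ as well.

We have not classified the Hamiltonian RGEs beyond second order for potentials
with non-resonant terms. Remark 4 shows that, for unequal frequencies, such a
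classification must include at least the quadratic couplings in addition to
the potentials in (D).

\appendix

\section{Derivation of formula (\ref{Lmu})}
\label{app:lin}

Put $\tau=\sum_j\om_j^{-1}(a_j\xi_j-b_j\bar\xi_j)$ and
$\zeta=(m-1)(\xi_1-\bar\xi_1)/\om_1$. Then $\D^c\mu=\mu\tau$ and
$\D^c\rho_1^{m-1}=\rho_1^{m-1}\zeta$. We have $\mu_k=a_k\mu/A_k$ and
$\mu_{\bar k}=b_k\mu/\bA_k$. The four terms in the bracket of (\ref{bil}),
divided by $\lambda_k\rho_1^{m-1}\mu$, are
\[
 b_k\Bigl(\tau+\frac{\bar\xi_k}{\om_k}\Bigr),\quad
 a_k\Bigl(\zeta+\frac{\xi_k}{\om_k}\Bigr),\quad
 -a_k\Bigl(\tau-\frac{\xi_k}{\om_k}\Bigr),\quad
 -b_k\Bigl(\zeta-\frac{\bar\xi_k}{\om_k}\Bigr).
\]
Multiplying by $\lambda_k\om_k$ and summing gives
$\delta(\zeta-\tau)+2\sum_k\lambda_k(a_k\xi_k+b_k\bar\xi_k)$. This is the form
in braces in (\ref{Lmu}).

\section{Proof of lemma \ref{ineq}}
\label{app:ineq}

We first write $C_m$ in terms of the $b_l$. From $b_l=a_l(m+l)/m$ and
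$b_{l+1}=a_l(m-l-1)/m$ we obtain
\[
 a_l^2\Bigl(1+\frac{2l(l+1)}m\Bigr)
 =\frac{(l+1)^2b_l^2-l^2b_{l+1}^2}{2l+1}.
\]
Also $\varphi(2l+1)=(6l^2+6l+1)/(8l^2(l+1)^2)$. Collecting the coefficient of
$b_l^2$ gives
\[
 C_m=\sum_{l=1}^{m-1}d_lb_l^2,\qquad d_1=\frac{13}{24},\qquad
 l^2d_l=\frac38+\frac1{8(4l^2-1)}\quad(l\ge2).
\]
In particular, $3/8<l^2d_l<2/5$ for $l\ge2$.

Put $u=w^2$. By (\ref{psi}), $l^2\psi(lw)=k(l^2u)/u$, where
\[
 k(z)=\frac32+\frac7{4(z-1)}+\frac1{2(z-1)^2}.
\]
For $z>1$ this function is decreasing and exceeds $3/2$. We compare $G_m(w)$
with $C_m$ term by term.

If $1<u\le7/2$, then $\psi(w)\ge\frac27k(\frac72)=\frac{114}{175}>d_1$, and
$l^2\psi(lw)>\frac37>l^2d_l$ for $l\ge2$. Hence $G_m(w)>C_m$.

If $u\ge9/2$, then $\psi(w)\le\frac29k(\frac92)=\frac{200}{441}<d_1$, and
$l^2\psi(lw)\le\frac29k(18)=\frac{1855}{5202}<\frac38$ for $l\ge2$. Hence
$G_m(w)<C_m$.

It remains to treat $7/2<u<9/2$, where we use $G_m(1/w)$. In this range
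\[
 0<\psi(1/w)=\frac u4\cdot\frac{u-3}{u-1}\cdot\frac{u-2}{u-1}
 <\frac98\cdot\frac37\cdot\frac57<d_1 .
\]
For $m=2$ this gives $G_2(1/w)<C_2$.

Now let $m\ge3$, so that $u\ne4$ by hypothesis. Then
\[
 \psi(2/w)=\frac{u(12-u)(8-u)}{16(u-4)^2}
 >\frac14\cdot\frac72\cdot\frac{15}2\cdot\frac72>22 .
\]
For $l\ge3$ we have $l/w>1$, so $\psi(l/w)>0$. Therefore
$G_m(1/w)>22\,b_2^2$. On the other hand, $b_1/b_2=(m+1)/(m-2)\le4$, and
$b_l\le b_2$ for $l\ge2$. Thus
\[
 C_m\le b_2^2\Bigl(16\cdot\frac{13}{24}+\frac25\sum_{l\ge2}\frac1{l^2}\Bigr)
 <10\,b_2^2<G_m(1/w).
\]
This proves the lemma. \hfill$\Box$

\end{document}
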